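\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\K}{\mathbf{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Grow}{\textsf{Grow}}
\newcommand{\Clean}{\textsf{Clean}}
\newcommand{\Blossom}{\textsf{Blossom}}
\newcommand{\Search}{\textsf{Search}}
\newcommand{\Expand}{\textsf{Expand}}

\title{Weighted Linear Matroid Parity by Column Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iwata and Kobayashi proved that a minimum-weight parity base of a linear matroid
of rank $m$ on $n$ elements can be found deterministically with $O(n^3m)$
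arithmetic operations. We give a short, self-contained proof of this theorem.

Our algorithm has the shape of Edmonds's algorithm for weighted matching, and a
blossom is a block of columns within which column operations have been made.
Optimality follows from the Cauchy--Binet formula. A lexicographic perturbation
of the weights makes triangular the submatrices whose nonsingularity is at stake.
The algorithm performs $O(n^3m)$ operations in all, of which only $O(n^2m^2)$ are
operations in the field of the representation.
\end{abstract}

\section{Introduction}

Given a matroid whose elements are grouped in pairs, the matroid parity problem
asks for a largest independent union of pairs \cite{Law76}. It contains both
graph matching and matroid intersection. No polynomial algorithm exists in the
oracle model \cite{JK82,Lov81}, but Lov\'asz \cite{Lov81} found one for matroids
given by a matrix. Faster deterministic algorithms are due to Gabow and Stallmann
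\cite{GS86}, Orlin and Vande Vate \cite{OV90}, Orlin \cite{Orl08}, and most
recently Hamada and Iwata \cite{HI26}.

The weighted problem took much longer. Randomized pseudopolynomial algorithms
\cite{CGM92,CLL14} were the best available until Iwata and Kobayashi \cite{IK22}
gave a deterministic algorithm that uses $O(n^3m)$ arithmetic operations on an
$m\times n$ matrix over any field. Pap \cite{Pap13} independently announced a
polynomial algorithm. We have not seen a full account of it and do not attempt a
comparison. The theorem has applications to shortest disjoint
$\mathcal S$-paths \cite{Yam16} and to the approximation of Steiner trees
\cite{PS00}.

The proof in \cite{IK22} is long, mainly because an alternating path can fail to
be augmenting when terms of a determinant cancel. To prevent this, the algorithm
there adds two auxiliary vertices for each blossom without a source and keeps an
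ordered system of routes through every blossom. Both have to be rebuilt after an
augmentation. Optimality is then derived from a Pfaffian formulation and the
duality theory of weighted matching.

This paper proves the same theorem without that apparatus, using two ideas. The
first is to treat a blossom as a change of basis among its own columns. Each
blossom carries a fixed reference set of odd size. A union of pairs has even
size, so every term in its expansion in the new columns differs from the
reference set, and this is the only parity argument needed. Nothing inside a
blossom has to be updated when an augmenting path passes through it. The second
idea is to make the weights generic. The fractional parts of the potentials then
identify any cycle that the search can meet (Lemma~\ref{lem:ring}). As a result,
the search may proceed in any order and all relevant submatrices are triangular.
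Beyond linear algebra we use only the optimality criterion for a minimum-weight
base of a matroid. The number of field operations also drops to $O(n^2m^2)$,
while the total number of operations remains $O(n^3m)$.

Several ingredients come from earlier work. Alternating trees, shrinking,
expanding, and the dual step are those of Edmonds \cite{Edm65}. Splitting the
weights and keeping a greedy base goes back to Frank's algorithm for matroid
intersection \cite{Fra81}. The initialization, the sources, and the use of
potentials together with blossom variables follow \cite{IK22}. The first step of
our procedure \Clean\ is a form of the ``transforms'' of Gabow and Stallmann
\cite{GS86}, which \cite{IK22} realizes by auxiliary vertices.
Lemma~\ref{lem:monotone} follows the idea behind Lemma~9.2 of \cite{IK22}.
Lexicographic perturbation is classical \cite{Cha52}, and Chandrasekaran, V\'egh,
and Vempala \cite{CVV16} combined perturbation with half-integrality in their
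cutting plane algorithm for matching. No result of these papers is assumed below.

\section{The Minimum-Weight Parity Base Problem}
\label{sec:problem}

The input is an $m\times n$ matrix $A$ of rank $m$ over a field $\K$, a partition
of its column set $V$ into pairs called \emph{lines}, and a real weight $w_\ell$
for each line $\ell$. A \emph{parity set} is a union of lines, and its weight
$w(X)$ is the total weight of these lines. A \emph{base} is a set of $m$ linearly
independent columns. We seek a \emph{parity base}, that is, a parity set which is
a base, of minimum weight.

We write $M[S]$ for the submatrix of $M$ with column set $S$, and $M[S,S']$ for
the one with row set $S$ and column set $S'$. The symmetric difference
$S\sd\{v\}$ is abbreviated to $S\sd v$.

Let $\Omega$ be the space of real polynomials in $\varepsilon$ of degree at most
$n/2$. We order it by regarding $\varepsilon$ as a positive infinitesimal: a
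polynomial is positive if its nonzero coefficient of lowest degree is positive.
\emph{From now on, the weight of the $i$th line is increased by $\varepsilon^i$,
and all weights and dual variables lie in $\Omega$.} An optimal solution for the
new weights is optimal for the old ones, and distinct parity sets now have
distinct weights. By the coefficient of the $i$th line in an element of $\Omega$
we mean the coefficient of $\varepsilon^i$.

Let $M$ be a matrix of rank $m$ with $m$ rows and column set $V$. For a base $B$
of $M$, put $C=M[B]^{-1}M[V\setminus B]$, with rows indexed by $B$. Then $B\sd P$
is a base if and only if $C[P\cap B,P\setminus B]$ is square and nonsingular.
Given \emph{potentials} $p\colon V\to\Omega$, let $\mu$ be the minimum of
$p(B)=\sum_{v\in B}p(v)$ over all bases, and call the bases attaining it
\emph{$p$-minimum}. We use the standard facts about the greedy algorithm (see,
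e.g., \cite[Chapter~40]{Sch03}). First, $B$ is $p$-minimum if and only if
\begin{equation}\label{eq:greedy}
C_{uv}\neq0\ \Longrightarrow\ p(u)\le p(v).
\end{equation}
Second, if $W_\lambda$ denotes the span of the columns of potential at most
$\lambda$, then a $p$-minimum base contains a basis of every $W_\lambda$. In
particular, these spaces determine $\mu$.

\begin{lemma}\label{lem:column}
Suppose that a multiple of column $u$ is added to another column $v$, where
$p(u)\le p(v)$. Then $\mu$ does not change. If $B$ is $p$-minimum and remains a
base, then the entries $C_{xy}$ with $p(x)=p(y)=\lambda$ do not change unless
$p(u)=p(v)=\lambda$.
\end{lemma}

\begin{proof}
The spaces $W_\lambda$ do not change, and hence neither does $\mu$. Consider the
quotient of $W_\lambda$ by the span of the columns of smaller potential. The
members of $B$ of potential $\lambda$ form a basis of it, and the entries in
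question are the coordinates of the other columns of potential $\lambda$. The
images of all these columns in the quotient are unaffected unless
$p(u)=p(v)=\lambda$.
\end{proof}

\begin{observation}\label{obs:triangular}
Let $Z$ be a matrix with rows $u_1,\dots,u_k$ and columns $v_1,\dots,v_k$ such
that $Z_{uv}\ne0$ implies $p(u)\le p(v)$. If the $k$ values $p(u_i)=p(v_i)$ are
distinct and every $Z_{u_iv_i}$ is nonzero, then $Z$ is nonsingular, since
sorting by potential makes it triangular.
\end{observation}

\section{Algorithm Outline}
\label{sec:outline}

The algorithm keeps a matrix $A^*$ obtained from $A$ by column operations,
potentials $p$, a $p$-minimum base $B$ of $A^*$, and a partition of $V$ into
parity sets called \emph{cells}. A cell is either a line or a blossom. Every cell
$G$ has a \emph{core} $T_G\subseteq G$ of odd size, and $B\cap G$ differs from
$T_G$ in at most one column. Cells behave like the vertices in a matching
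algorithm. Those with $B\cap G=T_G$, the \emph{sources}, correspond to exposed
vertices.

The computation is divided into \emph{phases}. A phase grows an alternating tree
of cells from one source until it reaches another, and then changes $B$ so that
both cease to be sources. Each \emph{iteration} of a phase extends the tree,
shrinks at most one cycle, changes the potentials, and expands the blossoms whose
dual variables have dropped to zero. When no source is left, $B$ determines an
optimal parity base of $A$.

Section~\ref{sec:blossoms} defines blossoms and the conditions that the algorithm
maintains, and Section~\ref{sec:optimality} derives optimality from them. The
search is the subject of Section~\ref{sec:search}. Section~\ref{sec:dual} treats
the dual update and shows that a phase has $O(n)$ iterations.
Section~\ref{sec:complexity} assembles the algorithm and counts its operations.

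\section{Blossoms and Dual Feasibility}
\label{sec:blossoms}

We keep a laminar family $\Lambda$ of parity sets that contains all lines. Its
members other than lines are \emph{blossoms}. Each blossom is the disjoint union
of at least two \emph{children} in $\Lambda$, so $|\Lambda|<n$. The cells are the
maximal members of $\Lambda$. Each $G\in\Lambda$ has a fixed core $T_G$ and a
dual variable $q_G\ge0$. For a line we set $q_G=\infty$, with the convention
$\infty\cdot0=0$.

A \emph{reduction} in a cell $G$ subtracts a multiple of a column $u\in T_G$ of
$A^*$ from a column $v\in G\setminus T_G$ with $p(u)\le p(v)$. It is
\emph{strict} if $p(u)<p(v)$. Reductions leave the core columns alone, so they
commute. We accumulate their multipliers in a matrix $D_G$ with row set $T_G$ and
column set $G\setminus T_G$. Put
\[
E_G=\begin{pmatrix}I&D_G\\O&I\end{pmatrix},\qquad N_G=E_GN_G^\circ,
\]
where $N_G^\circ$ is the direct sum of the matrices $N_{G'}$ of the children $G'$
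of $G$, or the identity if $G$ is a line. Then $A[G]=A^*[G]N_G$ for every cell
$G$. We say that a set $S\subseteq G$ \emph{occurs in} a parity set
$X\subseteq G$ if $|S|=|X|$ and $\det N_G[S,X]\ne0$. In that case $|S|$ is even,
and hence $|S\sd T_G|$ is odd and at least one.

The algorithm maintains the following conditions for every cell $G$, with a
suitable $\pi_G\in\Omega$.
\begin{description}
\item[(C1)] If $S$ occurs in $X$, then
$w(X)\ge\pi_G+p(S)+q_G\,(|S\sd T_G|-1)$.
\item[(C2)] There are pairwise distinct parity sets $X_v\subseteq G$, one for
each $v\in G$, such that $T_G\sd v$ occurs in $X_v$ and
$w(X_v)=\pi_G+p(T_G\sd v)$.
\item[(C3)] $B$ is a $p$-minimum base of $A^*$, and $|(B\cap G)\sd T_G|\le1$.
\end{description}
Between iterations it also maintains the following.
\begin{description}
\item[(C4)] $q_G>0$ for every $G\in\Lambda$.
\end{description}
From now on $C$ and $\mu$ refer to $A^*$. The \emph{dual value} is
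$\Delta=\mu+\sum_G\pi_G$, where the sum is over the cells.

If $B\cap G=T_G\sd x$, we call $G$ \emph{normal} and $x=x_G$ its \emph{anchor}.
Otherwise $G$ is a source and has no anchor. The columns of $G$ other than the
anchor are its \emph{petals}. Thus a petal lies in $B$ exactly when it lies in
$T_G$, and the opposite holds for the anchor.

Initially $A^*=A$, the cells are the lines, both columns of a line $\ell$ have
potential $w_\ell/2$, and $B$ is found by the greedy algorithm. We take
$T_\ell=B\cap\ell$ if this is a single column, and either column of $\ell$
otherwise. Then (C1)--(C4) hold with $\pi_\ell=0$ and $X_v=T_\ell\sd v$.

\begin{lemma}\label{lem:leading}
If $q_G>0$, then every set $S\neq T_G\sd v$ that occurs in $X_v$ satisfies
$p(S)<p(T_G\sd v)$.
\end{lemma}

\begin{proof}
Otherwise (C1) and (C2) force $p(S)=p(T_G\sd v)$ and $S=T_G\sd v'$ for some
$v'\neq v$. Then the distinct parity sets $X_v$ and $X_{v'}$ have equal weights,
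which is impossible.
\end{proof}

\begin{lemma}\label{lem:reduction}
A reduction in $G$ preserves {\rm(C1)}. It preserves {\rm(C2)} if it is strict or
$q_G>0$.
\end{lemma}

\begin{proof}
The reduction adds a multiple of row $v$ of $N_G$ to row $u$. So $\det N_G[S,X]$
changes only if $u\in S$, $v\notin S$, and $S\sd\{u,v\}$ occurred in $X$
beforehand. Condition (C1) for the latter set reads
\[
w(X)\ge\pi_G+p(S)+q_G\,(|S\sd T_G|-1)+\bigl(p(v)-p(u)+2q_G\bigr).
\]
The last term is nonnegative, which gives (C1) for $S$. If it is positive, then
$(S,X)$ is not one of the pairs in (C2), so the minors in (C2) are unchanged.
\end{proof}

\section{Optimality}
\label{sec:optimality}

Let $U$ be a union of cells and let $S\subseteq V\setminus U$. A parity set
$X\subseteq U$ \emph{completes} $S$ if the columns of $A[X]$ and $A^*[S]$
together form a nonsingular square matrix. Note that this notion depends neither
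on $p$ nor on $A^*[U]$. The next lemma is the link between $A$ and $A^*$. Sums
and unions in it range over the cells $G\subseteq U$.

\begin{lemma}\label{lem:lift}
Assume {\rm(C1)} and {\rm(C2)}.
\begin{enumerate}
\item[\rm(i)] If $X$ completes $S$, then $w(X)+p(S)\ge\mu+\sum\pi_G$.
\item[\rm(ii)] Suppose that $q_G>0$ for all cells $G\subseteq U$. Choose
$v_G\in G$ for each of them, put $X=\bigcup X_{v_G}$ and
$B'=S\cup\bigcup(T_G\sd v_G)$, and suppose that $p(B')=\mu$. Then
$w(X)+p(S)=\mu+\sum\pi_G$, and $X$ completes $S$ if and only if $B'$ is a base of
$A^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the direct sum of the matrices $N_G$. If $|X|+|S|=m$, the
Cauchy--Binet formula gives
\[
\det\bigl(A[X]\ \ A^*[S]\bigr)
=\sum_{Y\subseteq U,\ |Y|=|X|}\pm\det A^*[Y\cup S]\,\det N[Y,X].
\]
The minor $\det N[Y,X]$ is nonzero exactly when $Y\cap G$ occurs in $X\cap G$ for
every $G$. So a nonzero term yields $w(X)\ge p(Y)+\sum\pi_G$ by (C1), as well as
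$p(Y)+p(S)\ge\mu$. This proves (i).

In (ii), the equation follows from (C2), and $|X|+|S|=|B'|$. The minor
$\det N[Y,X]$ is nonzero for $Y=B'\cap U$. By Lemma~\ref{lem:leading}, any other
$Y$ with a nonzero minor has $p(Y\cup S)<\mu$, so that $Y\cup S$ is not a base.
Thus the sum is a nonzero multiple of $\det A^*[B']$.
\end{proof}

Taking $U=V$ and $S=\emptyset$, we obtain the optimality criterion.

\begin{theorem}\label{thm:optimal}
Under {\rm(C1)--(C3)}, every parity base of $A$ has weight at least $\Delta$. If
{\rm(C4)} also holds and there is no source, then the union of the sets $X_{x_G}$
over all cells $G$ is a parity base of weight $\Delta$.
\end{theorem}

\section{Finding an Augmenting Path}
\label{sec:search}

This section describes the search and proves its validity. We begin with the
consequence of the perturbation on which everything else rests.

\subsection{Rings}

A \emph{ring} is a cyclic sequence of distinct cells $G_1,\dots,G_k$, $k\ge1$,
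together with columns $a_i\neq b_i$ in $G_i$ such that $p(b_i)=p(a_{i+1})$ for
all $i$ modulo $k$. The sets $\{b_i,a_{i+1}\}$ are its \emph{pairs}. In
particular, a cell containing two columns of equal potential is a ring by itself.
The \emph{components} of $V$ are the classes of the equivalence relation
generated by lying in the same cell and by having the same potential.

\begin{lemma}\label{lem:ring}
Assume {\rm(C2)}.
\begin{enumerate}
\item[\rm(i)] On a ring, each $2p(a_i)$ is a signed sum of weights of distinct
lines.
\item[\rm(ii)] Any two rings in one component have the same set of cells.
\end{enumerate}
\end{lemma}

\begin{proof}
For columns $a,b$ of one cell, (C2) gives
\begin{equation}\label{eq:cell}
p(b)=\pm p(a)\pm\bigl(w(X_a)-w(X_b)\bigr).
\end{equation}
Let $F(v)$ be the union of the lines whose coefficients in $p(v)$ are not
integers. By \eqref{eq:cell}, $F$ is constant on each component.

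Applying \eqref{eq:cell} once around a ring, we get $p(a_1)=\pm p(a_1)+s$, where
$s$ is a signed sum of the weights of the lines in
$Z=\bigcup_i(X_{a_i}\sd X_{b_i})$. The set $Z$ meets every cell of the ring,
because $X_{a_i}\ne X_{b_i}$, and it meets no other cell. Hence $s\ne0$, and so
$2p(a_1)=s$, which proves (i). It follows that $F(a_1)=Z$. The cells of the ring
are therefore those that meet $F(a_1)$, a set that depends only on the component.
\end{proof}

\begin{corollary}\label{cor:ring}
On a ring with $k\ge2$, the only columns of $G_1\cup\dots\cup G_k$ with potential
$p(b_j)$ are $b_j$ and $a_{j+1}$.
\end{corollary}

\begin{proof}
Suppose that $v\in G_i$ is a third one. If $i\in\{j,j+1\}$, then $G_i$ is a ring
by itself. Otherwise $G_i,\dots,G_j$ form a ring if $v\neq b_i$, and
$G_{j+1},\dots,G_i$ form one if $v\ne a_i$. Each of these rings omits a cell of
the given one, contrary to Lemma~\ref{lem:ring}(ii).
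\end{proof}

\subsection{Growing a Tree}

An \emph{edge} is a pair $\{u,v\}$ with $u\in B$, $v\notin B$, and $C_{uv}\neq0$.
Its \emph{slack} $p(v)-p(u)$ is nonnegative by \eqref{eq:greedy}, and the edge is
\emph{tight} if the slack is zero.

In each phase one source $R$ is the \emph{root}, and the other sources are
\emph{idle}. The algorithm never modifies an idle source. Thus an idle source is
a line with its initial potentials, and so it is a ring by itself.

An \emph{alternating tree} is a tree of cells rooted at $R$ that contains no idle
source. Each of its cells $G\neq R$ is \emph{attached} by a tight edge $\{r,g\}$,
where $g\in G$ and $r$ is an active column of the parent of $G$. Here $G$ is
\emph{outer} if $g$ is its anchor and \emph{inner} otherwise, and $R$ is outer.
The \emph{active} columns are the petals of the outer cells and the anchors of
the inner cells. The remaining columns in the tree are \emph{passive}. Cells
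outside the tree are \emph{free}. The whole tree lies in one component.

Let $R,G_1,\dots,G_j$ be the path in the tree to the cell of an active column
$b$. The \emph{route} of $b$ is the sequence $b_0,a_1,b_1,\dots,a_j,b_j=b$, where
$\{b_{i-1},a_i\}$ is the edge attaching $G_i$. For each $i\geq1$, the set
$\{a_i,b_i\}$ consists of the anchor and a petal of $G_i$.

\begin{lemma}\label{lem:path}
Let $P$ consist of the route of $b$ and a column $a_{j+1}$ outside
$R,G_1,\dots,G_j$ that is joined to $b$ by a tight edge. If no ring has all its
cells among $G_1,\dots,G_j$, then $B\sd P$ is a $p$-minimum base, with respect to
which $R,G_1,\dots,G_j$ are normal.
\end{lemma}

\begin{proof}
If $p(a_i)=p(a_{i'})$ with $i<i'$, then $G_i,\dots,G_{i'-1}$ form a ring. So the
tight edges $\{b_{i-1},a_i\}$ have distinct potentials, and $B\sd P$ is a base by
Observation~\ref{obs:triangular}. The other assertions follow from the
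definitions.
\end{proof}

\begin{description}
\item[Procedure \Grow.] While a tight edge $\{b,a\}$ joins an active column $b$
to a column $a$ of a free cell $G$, do the following. If $G$ is normal, attach it
by this edge. If $G$ is an idle source, let $P$ consist of the route of $b$ and
the column $a$, \emph{augment} by setting $B:=B\sd P$, and end the phase.
\end{description}

An idle source reached in this way is a ring in the component of the tree. By
Lemma~\ref{lem:ring}(ii), the hypothesis of Lemma~\ref{lem:path} holds. Hence an
augmentation preserves (C3) and turns two sources into normal cells. It changes
nothing that enters (C1), (C2), or (C4).

\subsection{Cleaning a Cell}

Let $G$ be an outer cell, attached by $\{r,g\}$ unless it is the root. We call
$G$ \emph{clean} if no edge joins a petal of $G$ to $r$ or to another petal of
$G$. The following column operations on $A^*$ achieve this.

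\begin{description}
\item[Procedure $\Clean(G)$]
\item[Step 1:] Unless $G=R$, do the following for each petal $h$ adjacent to $r$.
If $r\in B$, subtract $C_{rh}/C_{rg}$ times column $g$ from column $h$. If
$r\notin B$, add $C_{hr}/C_{gr}$ times column $h$ to column $g$.
\item[Step 2:] For each edge $\{u,v\}$ between petals of $G$, with $u\in B$,
subtract $C_{uv}$ times column $u$ from column $v$.
\end{description}

\begin{lemma}\label{lem:clean}
Each operation of $\Clean(G)$ is a reduction and preserves {\rm(C3)} and $\mu$.
It is strict if the edge $\{r,h\}$ or $\{u,v\}$ that causes it is not tight. The
procedure makes $G$ clean and changes $C$ only in the rows and columns of petals
of $G$.
\end{lemma}

\begin{proof}
Consider Step 1. If $r\in B$, then $g,h\notin B$, so $g\in T_G$ and
$h\notin T_G$, and $p(g)=p(r)\le p(h)$. If $r\notin B$, then $g,h\in B$, so
$h\in T_G$ and $g\notin T_G$, and $p(h)\le p(r)=p(g)$. In both cases $B$ remains
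a base. The effect on $C$ is to subtract from the column or row of $h$ the
multiple of that of $g$ which removes the edge $\{r,h\}$.

In Step 2 we have $u\in T_G$, $v\notin T_G$, and $p(u)\le p(v)$. Again $B$
remains a base, and the only effect on $C$ is to set $C_{uv}$ to zero. By
Lemma~\ref{lem:column}, $\mu$ is unchanged and $B$ stays $p$-minimum throughout.
\end{proof}

\subsection{Creating a Blossom}

A \emph{closing edge} is a tight edge between two active columns. It determines a
ring as follows. Let $G$ be the last cell common to the routes of its two ends,
and let $b$ and $b'$ be the last columns of these routes in $G$.
\begin{description}
\item[Case I: $b\ne b'$.] Then $G$ has two active columns, so it is outer. The
closing edge and the two routes from $b$ and $b'$ onward form a ring through $G$,
whose pairs are tight edges. Let $\{r,g\}$ be the edge attaching $G$, so that $g$
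is the anchor of $G$. If $G=R$, then $r$ and $g$ are undefined.
\item[Case II: $b=b'$.] Put $r=b$. The closing edge and the two routes from $r$
onward form a closed walk. Deleting $r$ from it leaves a ring through the cells
that follow $G$ on the routes. One pair $\{g,h\}$ of this ring consists of the two
neighbors of $r$ on the walk, and the other pairs are tight edges. If the ring has
only one cell, we let $g$ be its anchor.
\end{description}
In both cases, the two ring columns of each cell other than $G$ are its anchor and
a petal. We record one consequence of the two cases.

\begin{observation}\label{obs:clean}
The ring of a closing edge does not consist of a single clean outer cell.
\end{observation}

\begin{description}
\item[Procedure \Blossom]
\item[Step 1:] Let $G_1,\dots,G_k$ be the ring of the given closing edge and let
$H=G_1\cup\dots\cup G_k$. If $k\ge2$, add $H$ to $\Lambda$ with
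\[
T_H=(B\cap H)\sd g,\qquad q_H=0,\qquad D_H=O,\qquad \pi_H=\textstyle\sum_i\pi_{G_i}.
\]
If $G=R$ in Case I, take $T_H=B\cap H$ instead and make $H$ the root.
\item[Step 2:] Replace the tree by its path from the root to $H$, where $H$ is
attached by $\{r,g\}$ unless it is the root. Apply $\Clean(H)$.
\end{description}

\begin{lemma}\label{lem:blossom}
If {\rm(C1)--(C4)} hold before \Blossom, then {\rm(C1)--(C3)} hold afterward and
$\Delta$ is unchanged. The new tree is an alternating tree, in which $H$ is outer,
clean, and a ring by itself.
\end{lemma}

\begin{proof}
A normal cell meets $B$ in an even number of columns and a source in an odd
number, so $|T_H|$ is odd. The cell $H$ is the root or has anchor $g$, and it
contains a pair of the ring. No attaching edge of the new tree meets a petal of
$H$. Thus Lemma~\ref{lem:clean} gives everything except (C1) and (C2) for $H$. If
$k=1$, these follow from Lemma~\ref{lem:reduction}, since $q_H>0$.

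Let $k\ge2$. Adding up (C1) for the children gives (C1) for $H$ after Step 1, and
cleaning preserves it by Lemma~\ref{lem:reduction}. It remains to prove (C2).
Write $T=T_H$. Each pair of the ring has exactly one column in $T$. Indeed, a
tight edge of the ring avoids $g$ and has exactly one end in $B$, while $g$ and
$h$ in Case II are both in $B$ or both outside it. Denote the pairs by
$\{u_j,v_j\}$, where $u_j\in T$. By Corollary~\ref{cor:ring}, their potentials are
distinct.

We first check that after cleaning
\begin{equation}\label{eq:diag}
(D_H)_{u_jv_j}\neq0\qquad(j=1,\dots,k).
\end{equation}
The pair $\{g,h\}$ of Case II undergoes exactly one reduction, with a nonzero
multiplier, in Step 1 of \Clean. Any other pair is a tight edge between petals of
$H$, and its potential differs from $p(g)$ by Corollary~\ref{cor:ring}. As all
reductions in Step 1 of \Clean\ involve $g$, Lemma~\ref{lem:column} shows that
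this edge survives them. It then undergoes exactly one reduction in Step 2.

Next, for each $v\in H$ we find a set $J_v$ of pairs, none containing $v$, such
that
\[
S_v=(T\sd v)\sd\textstyle\bigcup J_v
\]
meets every child $G_i$ in a set of the form $T_{G_i}\sd z_i$. Including a pair in
$J_v$ changes the parity of $|S_v\cap G_i|$ for two consecutive cells of the ring,
and $|T\sd v|$ is even. So there are exactly two sets of pairs, complementary to
each other, that make every $|S_v\cap G_i|$ even. For either of them
$F_i=(S_v\cap G_i)\sd T_{G_i}$ has odd size. Moreover $F_i\subseteq\{a_i,b_i,v\}$,
because $T$ differs from $\bigcup_iT_{G_i}$ only in ring columns. If $v$ is a ring
column, we choose the set that omits the pair of $v$. Otherwise, with $v\in G_i$,
we choose the one for which $a_i\notin F_i$. In both cases each of
$F_1,\dots,F_k$ is an odd subset of a two-element set, as required.

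Let $X_v$ be the union of the sets that (C2) for the children assigns to
$z_1,\dots,z_k$. The two columns of a pair have equal potentials, so
\[
w(X_v)=\pi_H+p(S_v)=\pi_H+p(T\sd v).
\]
The set $X_v$ determines $z_1,\dots,z_k$ and hence $S_v$. In turn $S_v$ determines
$v$, since $S_v\sd T$ consists of whole pairs and the one further column $v$. Thus
the sets $X_v$ are distinct.

Finally, the Cauchy--Binet formula gives
\[
\det N_H[T\sd v,X_v]=\sum_S\det E_H[T\sd v,S]\,\det N_H^\circ[S,X_v].
\]
A nonzero entry $(E_H)_{xy}$ has $p(x)\le p(y)$. Hence the first factor vanishes
unless $p(S)\ge p(T\sd v)=p(S_v)$. By Lemma~\ref{lem:leading} for the children,
the only such $S$ with a nonzero second factor is $S_v$, and for $S_v$ that factor
is indeed nonzero. Up to sign, $\det E_H[T\sd v,S_v]$ is the minor of $D_H$ on the
rows $u_j$ and columns $v_j$ of the pairs in $J_v$. This minor is nonzero by
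\eqref{eq:diag} and Observation~\ref{obs:triangular}. So $T\sd v$ occurs in $X_v$.
\end{proof}

\subsection{Search Procedure}

The search starts from an alternating tree, with (C1)--(C4) in force.

\begin{description}
\item[Procedure \Search]
\item[Step 1:] Apply \Grow. If it augments, stop.
\item[Step 2:] If there is a closing edge, apply \Blossom\ to it and then apply
\Grow\ again.
\item[Step 3:] Apply \Clean\ to every outer cell, parents before children in the
tree.
\end{description}

\begin{lemma}\label{lem:search}
If \Search\ does not augment in Step 1, then it does not augment at all. In that
case it preserves {\rm(C1)--(C3)} and $\Delta$, and at its end the following hold.
\begin{enumerate}
\item[\rm(i)] Every tight edge at an active column has a passive other end.
\item[\rm(ii)] Every cell with $q_G=0$ is outer.
\item[\rm(iii)] Every outer cell is clean, and every cell on which \Clean\ was
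called is outer.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \Blossom\ is applied. By Lemmas~\ref{lem:blossom}
and~\ref{lem:ring}(ii), every ring in the component of the tree then has $H$ as
its only cell. So the second call of \Grow\ reaches no idle source, and by
Observation~\ref{obs:clean} there is no closing edge after it. Thus (i) holds
after Step 2, whether or not \Blossom\ is applied. So does (ii), as only a new
blossom can have $q_G=0$.

Each reduction in Step 3 is caused by an edge between active columns. By (i) and
Lemma~\ref{lem:clean} it is strict, so it preserves (C1)--(C3) by
Lemmas~\ref{lem:reduction} and~\ref{lem:clean}, and the set of tight edges by
Lemma~\ref{lem:column}. By induction, (i) and the tree remain valid throughout
Step 3. An outer cell stays clean once it has been cleaned, because afterward
only rows and columns outside the cell and its parent are changed. This gives
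(iii).
\end{proof}

\section{Dual Update}
\label{sec:dual}

Suppose that \Search\ has not augmented. Put $\sigma_G=1$, $-1$, or $0$ according
as the cell $G$ is outer, inner, or free. A \emph{dual step} of length $\tau$
makes the following changes in every cell $G$:
\[
p(v):=\begin{cases}p(v)+\sigma_G\tau&(v\in T_G),\\
p(v)-\sigma_G\tau&(v\in G\setminus T_G),\end{cases}
\qquad
\begin{aligned}q_G&:=q_G+\sigma_G\tau,\\
\pi_G&:=\pi_G+\sigma_G\tau\,(1-|T_G|).\end{aligned}
\]
For every $S\subseteq G$,
\begin{equation}\label{eq:rate}
\pi_G+p(S)\quad\text{changes by}\quad\sigma_G\tau\,(1-|S\sd T_G|).
\end{equation}
Hence the right-hand sides in (C1) and (C2) do not change. The slack of an edge
decreases by $\tau$ for each active end and increases by $\tau$ for each passive
end. In particular, the attaching edges stay tight.

We take the largest $\tau$ for which all slacks and all $q_G$ remain nonnegative.
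It is positive by Lemma~\ref{lem:search}(i) and (ii). The step preserves (C3), and
\eqref{eq:rate} with $S=B\cap G$ shows that it increases $\Delta$ by $\tau$. If
$\tau$ is unbounded, then so is $\Delta$, and Theorem~\ref{thm:optimal} shows that
$A$ has no parity base.

\subsection{Expanding Blossoms}

After a dual step, a cell $H$ with $q_H=0$ is an inner blossom, and so it has an
anchor. We restore (C4) as follows.

\begin{description}
\item[Procedure \Expand.] For each cell $H$ with $q_H=0$, do the following. Undo
its reductions by setting $A^*[H]:=A^*[H]E_H$, and delete $H$ from $\Lambda$.
Replace $B\cap H=T_H\sd x$ by the set $S_x$ from the proof of
Lemma~\ref{lem:blossom}.
\end{description}

\begin{lemma}\label{lem:expand}
After \Expand, conditions {\rm(C1)--(C4)} hold, and $\Delta$ and the sources are
unchanged.
\end{lemma}

\begin{proof}
While $H$ is a cell, $\pi_H$ and the potentials in $H$ change in fixed proportion
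to $q_H$. By induction, any changes made to $H$ while it lies in a larger blossom
are undone when that blossom is expanded. So $q_H=0$ means that $\pi_H$ and these
potentials have the values they had when $H$ was created. The children of $H$ are
therefore restored to their state at that time, in which they satisfied (C1),
(C2), and $q_G>0$.

For $u\in T_H$ and $v\in H\setminus T_H$, the quantity $p(v)-p(u)+2q_H$ is
invariant under dual steps while $H$ is a cell. It is nonnegative if a reduction
has used $u$ and $v$. Thus $(D_H)_{uv}\neq0$ now implies $p(u)\le p(v)$, and
undoing the reductions preserves $\mu$ by Lemma~\ref{lem:column}. It follows that
$\Delta$ is unchanged.

Let $B'$ be the set that replaces $B$. By the construction of $S_x$ we have
$p(B')=p(B)=\mu$, and the children are normal with respect to $B'$. It remains to
show that $B'$ is a base. Let $U$ be the union of the expanded blossoms $H$, and
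let $X$ be the union of their sets $X_{x_H}$. Halfway through the dual step all
cells had $q_G>0$, so $X$ completes $B\setminus U$ by Lemma~\ref{lem:lift}(ii).
This is still true after the expansion. Each $X_{x_H}$ is the union of the sets
that the children of $H$ assign to their anchors with respect to $B'$. Hence
Lemma~\ref{lem:lift}(ii), applied to the new cells in the other direction, shows
that $B'$ is a base.
\end{proof}

\subsection{Bounding Iterations}

An iteration consists of \Search, a dual step, and \Expand. If some blossom is
expanded, the next iteration starts from the tree that consists of the root alone.
Otherwise it starts from the current tree. Both \Blossom\ and \Expand\ can thus
discard parts of the tree, but we show that no progress is lost. The \emph{status}
of a cell in a dual step is free, inner, or outer, and we rank these in increasing
order.

\begin{lemma}\label{lem:monotone}
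Within a phase, the status of $G$ does not decrease from one dual step to the next
as long as $G$ is a cell.
\end{lemma}

\begin{proof}
The root is always outer. Let $G$ be another cell of the tree in some dual step,
attached by $\{r,g\}$. Every potential in the tree moves during the step. By
Lemma~\ref{lem:ring}(i), only finitely many intermediate points of the step admit
a ring of cells of the tree. Consider any other interior point, and note that all
cells have $q_G>0$ there. Let $P$ consist of the route of $r$ and the column $g$.
By Lemma~\ref{lem:path}, $B'=B\sd P$ is a $p$-minimum base.

Let $U$ be the union of all cells except $G$ and the idle sources, and put
$S=B'\setminus U$. The cells in $U$ are normal with respect to $B'$. So
Lemma~\ref{lem:lift}(ii) provides a parity set $X\subseteq U$ that completes $S$
and for which
\[
\gamma=w(X)+p(S)-\mu-\sum_{G'\subseteq U}\pi_{G'}
=w(X)+\bigl(\pi_G+p(S\cap G)\bigr)+c-\Delta
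\]
is zero. Here $c$ is the contribution of the idle sources, which is constant
during the phase.

Keep $X$ and $S$ fixed. As long as $G$ is a cell and the columns $A^*[S\cap G]$
are unchanged, $X$ completes $S$, and so $\gamma\ge0$ by Lemma~\ref{lem:lift}(i).
Only dual steps change $\gamma$. By \eqref{eq:rate}, a step of length $\tau$
changes it by
\[
\tau\,\bigl(\sigma_G(1-d)-1\bigr),\qquad\text{where }d=|(S\cap G)\sd T_G|.
\]
We have $d=0$ if $G$ was outer and $d=2$ if $G$ was inner. In either case the
change is never positive, so it must always be zero.

If $G$ was outer, then $S\cap G$ is the core, whose columns no reduction in $G$
changes. Hence $\sigma_G=1$ in all later steps. If $G$ was inner, then
$\sigma_G=-1$ until \Clean\ is called on $G$. In that iteration $G$ is outer by
Lemma~\ref{lem:search}(iii), and from then on the first case applies.
\end{proof}

\begin{lemma}\label{lem:count}
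In one phase, $O(n)$ different sets belong to $\Lambda$, and there are $O(n)$
iterations.
\end{lemma}

\begin{proof}
A new blossom is outer in the iteration that creates it. By
Lemma~\ref{lem:monotone} it is not expanded in the same phase. So every set that
belongs to $\Lambda$ during the phase belongs to it at the beginning or at the
end. This proves the first claim, and shows that $O(n)$ iterations create or
expand a blossom.

Consider an iteration, other than the first and the last, that creates no blossom
and does not follow an expansion. It starts with the cells, the matrix, and the
tree of the previous dual step. We claim that the status of some cell increases.

Suppose first that \Blossom\ is applied, necessarily to a ring with a single cell
$H$. The outer cells of the previous step are still outer and clean at that
moment, so $H$ is not one of them by Observation~\ref{obs:clean}. But $H$ is outer
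in the present step.

Suppose next that \Blossom\ is not applied. The previous step was stopped by an
edge whose slack fell to zero. This edge has an active end, and its other end is
not passive. As there is no closing edge, the other end lies in a cell that was
free, and \Grow\ adds this cell to the tree.

The claim follows. By Lemma~\ref{lem:monotone}, each of the $O(n)$ cells can
increase its status at most twice.
\end{proof}

\section{Algorithm Description and Complexity}
\label{sec:complexity}

We can now state the whole algorithm.

\begin{description}
\item[Algorithm \textsf{Parity Base}]
\item[Step 1:] Perturb the weights as in Section~\ref{sec:problem}, and initialize
as in Section~\ref{sec:blossoms}.
\item[Step 2:] If there is no source, return the union of the sets $X_{x_G}$ over
all cells $G$. Otherwise begin a phase: choose a source as the root, and let the
tree consist of the root alone.
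\item[Step 3:] Apply \Search. If it augments, go to Step 2.
\item[Step 4:] If the length of the dual step is unbounded, report that no parity
base exists and stop. Otherwise make the longest possible dual step.
\item[Step 5:] If some cell has $q_G=0$, apply \Expand\ and reset the tree to the
root. Go to Step 3.
\end{description}

\begin{theorem}\label{thm:main}
Over any field $\K$, the deterministic algorithm \textup{\textsf{Parity Base}}
returns a minimum-weight parity base or correctly reports that there is none. It
performs $O(n^3m)$ elementary operations, of which $O(n^2m^2)$ are arithmetic
operations in $\K$. The only operations on real numbers are additions,
subtractions, halvings, and comparisons.
\end{theorem}

\begin{proof}
We have shown that (C1)--(C4) hold whenever Step 2 or Step 3 is entered. The
answer is therefore correct by Theorem~\ref{thm:optimal}. Each initial source
contains a column of $B$, and each augmentation removes two sources, so there are
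$O(m)$ phases. By Lemma~\ref{lem:count} there are $O(nm)$ iterations in all.

We store $A^*$ as the tableau $(I\ \,C)$. We also store $p$, the data $q_G$,
$T_G$, $D_G$, and the ring of each blossom. The objects $N_G$, $\pi_G$, and $X_v$
are needed only in the proofs. A set $S_v$ can be computed from the ring in $O(n)$
time, so the output is obtained in $O(n^2)$ time by descending through $\Lambda$.
The greedy algorithm costs $O(nm^2)$ field operations.

\emph{Operations on the matrix.} A call of \Grow, apart from augmenting, and the
search for a closing edge each inspect every entry of $C$ at most twice. Cleaning
all outer cells takes at most one row or column operation on $C$ per petal, and
constant further work per entry. Since $|T_G|\le m+1$ by (C3), the matrix $D_G$
has $O(nm)$ entries. Thus an iteration costs $O(nm)$, apart from augmentation and
expansion.

An augmentation takes at most $m$ pivots, each of cost $O(nm)$. Now consider the
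expansion of a blossom $H$ with $k$ children and anchor $x$. All columns in $T_H$,
except possibly $x$, are unit vectors of the tableau. Hence multiplying by $E_H$
costs $O(nm)$. It leaves the columns of $B\sd(B\cap\{x\})$ unchanged, and the new
base contains at most $k+1$ other columns, so $k+1$ pivots restore the tableau. If
several blossoms are expanded together, we do all multiplications first and then
all pivots. The numbers $k$ add up to $O(n)$ over a phase by
Lemma~\ref{lem:count}. A phase therefore costs $O(n^2m)$, and the total is
$O(n^2m^2)$.

\emph{Operations on weights.} One operation in $\Omega$ takes $O(n)$ operations on
reals. We keep $V$ sorted by potential, with ties recorded, so that two potentials
can be compared in constant time. The initial sort costs $O(n^2\log n)$. A dual
step splits $V$ into three sorted lists, according to whether the potential rises,
falls, or stays fixed. To find its length, it suffices to examine the values $q_G$
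and, for each $u\in B$ and each list, the neighbor of $u$ of least potential in
that list. After the step we merge the three lists. This requires $O(nm)$
inspections of $C$ and $O(n)$ operations in $\Omega$, and hence $O(n^2)$
operations per iteration. The total is $O(n^3m)$.
\end{proof}

The two consequences drawn in \cite{IK22} follow in the same way as there. The
reduction from $\Q$ to prime fields below is theirs, and we include it for
completeness.

\begin{corollary}
For rational weights, a minimum-weight parity base can be found in strongly
polynomial time over any fixed finite field, and in polynomial time over $\Q$.
\end{corollary}

\begin{proof}
A dual step forms each new value of $p$ and $q$ from the old ones by a bounded
number of additions, subtractions, and halvings. Over a common denominator, their
bit lengths thus grow by $O(1)$ per iteration. The first claim now follows from
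Theorem~\ref{thm:main}.

Over $\Q$, scale $A$ so that its entries are integers, of absolute value at most
$\beta$. Every $m\times m$ minor has absolute value at most $(m\beta)^m$. This is
less than the product of the first $t=\lceil m\log_2(m\beta)\rceil+1$ primes,
which can be listed in polynomial time. So a set of columns is a base over $\Q$ if
and only if it is a base modulo one of these primes. We run the algorithm modulo
each of them for which $A$ keeps rank $m$, and return the lightest parity base
found, if there is any.
\end{proof}

\end{document}
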